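\documentclass[envcountsect,envcountsame,11pt,letterpaper]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\In}{\operatorname{In}}
\newcommand{\pick}{\operatorname{pick}}

\title{A short proof that graphs can be succinctly indexed in $O(|E|^2+|V|^{5/2})$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cotumaccio [DCC 2022] proved that every edge-labeled graph $G=(V,E)$ has a succinct index for pattern matching that can be built in polynomial time. Let $q$ be the width of the maximum co-lex relation on $G$, and suppose that the quotient of $G$ by this relation has $n$ nodes and $m$ edges. The index takes $m(\lceil\log|\Sigma|\rceil+\lceil\log q\rceil+2)(1+o(1))+n(1+o(1))$ bits, is built in $O(|E|^2+n^{5/2})$ time, and decides whether a pattern $P$ occurs in $O(|P|\,q^2\log(q|\Sigma|))$ time. The original proof transfers convex sets and co-lex relations to the quotient and then invokes the automaton index of Cotumaccio and Prezza [SODA 2021]. We give a short proof of the same bounds that includes the data structure. A pattern gives each node a sign in $\{-1,0,1\}$, and a single induction shows that the signs are monotone. This justifies both the quotient and the search. The index is one sorted list of integers and one bit vector. The only results we import are rank and select on bit vectors and the computation of a minimum chain partition.
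\end{abstract}

\section{Introduction}

We study how to preprocess a labeled graph so that strings can be searched in it quickly and in little space.

\paragraph*{\textbf{Graph pattern matching}} A string $P\in\Sigma^*$ \emph{occurs} in an edge-labeled graph $G$ if the labels along some path of $G$ spell $P$. The \emph{pattern-matching problem} asks whether a given $P$ occurs.

\medskip

Under the Orthogonal Vectors Hypothesis, no index built in polynomial time answers such queries on all graphs in $O(|E|^\delta|P|^\beta)$ time with $\delta<1$ or $\beta<1$ \cite{EMT}. Fast indexes therefore exploit some structure of the graph. Gagie, Manzini and Sir\'en \cite{GMS} indexed \emph{Wheeler graphs}, whose nodes can be totally ordered so that each pattern reaches an interval. Cotumaccio and Prezza \cite{CP} extended this to arbitrary automata by means of partial orders, called \emph{co-lex orders}. Given such an order of width $p$, their index spends $O(p^2\log(p|\Sigma|))$ time per character. Minimizing $p$ is NP-hard, as a consequence of the hardness of recognizing Wheeler graphs \cite{GT}.

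Cotumaccio \cite{Cot} removed this obstacle by allowing \emph{co-lex relations}, which need not be orders. There is always a largest one. It is a preorder, it can be computed in quadratic time, and its width $q$ is at most $p$. The main theorem of \cite{Cot} states that the graph can be indexed with $q$ in place of $p$, in space that depends only on the quotient by this preorder.

The proof in \cite{Cot} has two layers. The first establishes path coherence (reading a string maps convex sets to convex sets) and three correspondence theorems between the graph and its quotient. The second is the index of \cite[Thm.~4.2]{CP}, whose proof has to be carried over from node labels to edge labels. Later work has developed both layers. Cotumaccio, D'Agostino, Policriti and Prezza \cite{CDPP} give a full treatment of the index for edge-labeled automata with a given co-lex order, and reduce the time per character to $O(p^2\log\log(p|\Sigma|))$. Becker, Kim, Prezza and Tosoni \cite{BKPT} obtain a preorder that can have smaller width than that of \cite{Cot}, and they keep the scheme of passing to a quotient and applying the existing index.

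\section{Our contribution}

We prove the main theorem of \cite{Cot} with all of its bounds (Theorem~\ref{thm:main}), without using any result on co-lex orders or on Burrows--Wheeler indexes. Two observations replace the two layers.

\begin{enumerate}
\item \emph{One monotone function does the work of convexity.} A pattern gives each edge a sign in $\{-1,0,1\}$, and each node copies the sign of one of its incoming edges, choosing $0$ if it can. The co-lex axioms compare \emph{all} edges entering one node with \emph{all} edges entering another, so the copied signs are monotone (Lemma~\ref{lem:signs}). A monotone function is constant on equivalence classes, which gives the quotient. On a chain it is described by two integers, which gives the search. We need neither path coherence nor any correspondence theorem.

\item \emph{A sorted list does the work of the automaton index.} In the quotient, a node has at most three equally labeled edges into any chain (Lemma~\ref{lem:three}). So we can encode each edge as an integer, sort these integers, and count edges by binary search in small buckets. No wavelet tree or other structure for sequences over large alphabets is needed, and no table of chains or labels is stored.
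\end{enumerate}

Several ingredients come from earlier work. The definitions, the quotient, and the algorithm in Lemma~\ref{lem:max} are from \cite{Cot}. Our argument for transitivity is the usual one for bisimilarity \cite{Milner}, and a dummy loop on a source is a common convention (see, e.g., \cite{BCKPT}). Tagging an edge with its label and the chain of its head, and searching by counting edges between pairs of chains, are from \cite{CP}. The bit vector of in-degrees is from \cite{GMS}. The closest precedent for our signs is the search in \cite{CDPP}, which tracks in each chain both the states that match the pattern and the states reached only by smaller strings. These play the roles of our signs $0$ and $-1$. The list is stored in the encoding of Elias and Fano \cite{Elias,Fano}, much as the function $\Psi$ is stored in compressed suffix arrays \cite{GV}. What we add is the copying argument, its use for the quotient and the search at once, and the bound of three that makes the plain list sufficient.

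\section{Notation}

We identify the ordered alphabet $\Sigma$ with $\{0,\dots,\sigma-1\}$. A graph $G=(V,E)$ has a finite set $V\ne\emptyset$ of nodes and a set $E\subseteq V\times V\times\Sigma$ of edges. The edge $(u,v,a)$ has \emph{tail} $u$, \emph{head} $v$ and \emph{label} $a$. A \emph{source} is a node that is the head of no edge of $E$. Paths may repeat nodes and edges. For integers $s\le t$, we write $(s,t]$ for $\{s+1,\dots,t\}$.

We use the word RAM with words of $\Omega(\log(|V|+|E|+\sigma))$ bits. The input is the number of nodes and the list of edges. Logarithms are in base $2$, and in time bounds $\log x$ means $\max(1,\log x)$. The terms $o(1)$ in the main theorem tend to zero as the size of the quotient grows.

A \emph{preorder} $\le$ is a reflexive and transitive relation. Two elements $u,v$ are \emph{equivalent} if $u\le v\le u$. The equivalence classes $[u]$ are partially ordered by letting $[u]\le[v]$ when $u\le v$. A \emph{chain} is a set of pairwise comparable elements, and the \emph{width} is the least number of chains in a partition. A preorder and the order on its classes have the same width: a chain partition of the classes lifts to the elements, and a chain partition of the elements restricts to a set of representatives.

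We use two standard tools.
\begin{description}
\item[Rank and select \cite{Clark,Navarro}.] A bit vector of length $L$ can be stored in $L+o(L)$ bits, in $O(L)$ time, so that the following take constant time: $\mathrm{rank}_1(k)$, the number of ones among the first $k$ bits, and $\mathrm{select}_0(k)$, the position of the $k$-th zero. We set $\mathrm{select}_0(0)=0$.
\item[Chain partition \cite{Fulkerson,HK}.] Given the matrix of a partial order on $n$ elements, a partition into the minimum number of chains can be found in $O(n^{5/2})$ time, by bipartite matching.
\end{description}

\section{Definitions and first results}

Fix a graph $G=(V,E)$. Let $\#=-1$ be an extra label, smaller than all letters. Let $\lambda(v)$ be the set of labels of the edges entering $v$, with $\lambda(v)=\{\#\}$ if $v$ is a source.

\begin{definition}[\cite{Cot}]
A reflexive relation $R$ on $V$ is a \emph{co-lex relation} if, whenever $u\mathrel{R}v$ and $u\ne v$:
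\begin{enumerate}
\item $a\le b$ for all $a\in\lambda(u)$ and $b\in\lambda(v)$;
\item $u'\mathrel{R}v'$ for all edges $(u',u,a),(v',v,a)\in E$.
\end{enumerate}
\end{definition}

We merge the two axioms into one. Attach a loop $(s,s,\#)$ to each source $s$. From now on these loops count as edges, although $E$ still denotes the original set. The set $\In(v)$ of edges entering $v$ is then never empty. For edges $e=(u',u,a)$ and $g=(v',v,b)$, write
\[
e\sqsubseteq_R g\quad\iff\quad a<b,\ \text{ or }\ a=b\text{ and }u'\mathrel{R}v'.
\]
A reflexive relation $R$ is co-lex exactly when every pair $(u,v)\in R$ with $u\ne v$ satisfies
\begin{equation}\label{eq:colex}
e\sqsubseteq_R g\quad\text{for all }e\in\In(u),\ g\in\In(v).
\end{equation}
The loops add no constraint, because $a=b=\#$ implies $(u',v')=(u,v)$. Note that a pair satisfying \eqref{eq:colex} still does so when $R$ is enlarged.

\begin{lemma}\label{lem:max}
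There is a co-lex relation $\le_G$ that contains all the others, and it can be computed in $O(|V|^2+|E|^2)$ time. Writing $\sqsubseteq$ for $\sqsubseteq_{\le_G}$, we have:
\begin{enumerate}
\item $\le_G$ is transitive, and hence so is $\sqsubseteq$;
\item for $u\ne v$, we have $u\le_G v$ if and only if $e\sqsubseteq g$ for all $e\in\In(u)$, $g\in\In(v)$;
\item any two sources are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R=V\times V$, and delete pairs of distinct nodes that violate \eqref{eq:colex} until none is left. The result is co-lex. A co-lex relation $R'$ stays inside $R$ throughout, because as long as $R'\subseteq R$ no pair of $R'$ can be deleted. So the result is the required relation $\le_G$.

To implement this, first scan all pairs of edges $(e,g)$ in which $e$ has the larger label. Afterwards, once for each deleted pair $(u',v')$, scan the pairs of equally labeled edges $(e,g)$ with tails $u'$ and $v'$. In both scans, delete the pair of heads if they are distinct. Each pair of edges is inspected at most twice, which gives the time bound.

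(1) Let $R$ consist of the pairs $(u,w)$ such that $u\le_G v\le_G w$ for some $v$. It contains $\le_G$, so by maximality it suffices to show that it is co-lex. Take such $u,v,w$ with $u\ne w$. If $v\in\{u,w\}$, then $u\le_G w$, and \eqref{eq:colex} is inherited from $\le_G$. Otherwise choose $d\in\In(v)$. For $e\in\In(u)$ and $g\in\In(w)$ we have $e\sqsubseteq d\sqsubseteq g$. So either $e$ has a smaller label than $g$, or all three labels agree and the three tails satisfy $u'\le_G v'\le_G w'$. In both cases $e\sqsubseteq_R g$.

(2) One direction is \eqref{eq:colex}. Conversely, if the condition holds, then adding $(u,v)$ to $\le_G$ gives a co-lex relation, so the pair was already there.

(3) The pairs of sources, together with the pairs $(v,v)$, form a co-lex relation. \qed
\end{proof}

We now define the signs. For a nonempty set $S\subseteq\{-1,0,1\}$, let $\pick(S)$ be the first of $0,1,-1$ that belongs to $S$.

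\begin{definition}\label{def:signs}
Let $f_\epsilon(v)=0$ for all nodes $v$, where $\epsilon$ is the empty string. For $\alpha\in\Sigma^*$ and $a\in\Sigma$, the \emph{sign} of an edge $e=(u,v,b)$ and the \emph{sign} of a node $v$ are
\[
f_{\alpha a}(e)=\begin{cases}-1&\text{if }b<a,\\ f_\alpha(u)&\text{if }b=a,\\ 1&\text{if }b>a,\end{cases}
\qquad\qquad
f_{\alpha a}(v)=\pick\{f_{\alpha a}(e)\mid e\in\In(v)\}.
\]
\end{definition}

Informally, $f_\alpha(v)$ is the outcome of comparing one path into $v$ with $\alpha$, from right to left, where a matching path is chosen if there is one.

\begin{lemma}[Monotonicity]\label{lem:signs}
For every $\alpha\in\Sigma^*$:
\begin{enumerate}
\item $f_\alpha(v)=0$ if and only if some path spelling $\alpha$ ends in $v$;
\item if $\alpha\ne\epsilon$ and $e\sqsubseteq g$, then $f_\alpha(e)\le f_\alpha(g)$;
\item if $u\le_G v$, then $f_\alpha(u)\le f_\alpha(v)$.
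\end{enumerate}
\end{lemma}

\begin{proof}
The statements hold for $\epsilon$. Assume them for $\alpha$, and consider $\alpha a$.

(1) We have $f_{\alpha a}(v)=0$ exactly when some edge $(u,v,a)$ has $f_\alpha(u)=0$. Now apply (1) for $\alpha$.

(2) Let $b$ and $c$ be the labels of $e$ and $g$, so $b\le c$. If $b<a$, then $e$ has sign $-1$, and if $c>a$, then $g$ has sign $1$. In the remaining case $b=c=a$, and we apply (3) for $\alpha$ to the tails.

(3) Assume $u\ne v$. The sign of $u$ is the sign of some $e\in\In(u)$, and the sign of $v$ is the sign of some $g\in\In(v)$. Since $e\sqsubseteq g$, the claim follows from (2). \qed
\end{proof}

\section{The quotient graph}

\begin{definition}[\cite{Cot}]
The nodes of the \emph{quotient graph} $G/_{\le_G}=(V/_{\le_G},E/_{\le_G})$ are the equivalence classes of $\le_G$. Its edges are the \emph{images} $([u],[v],a)$ of the edges $(u,v,a)\in E$.
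\end{definition}

Let $n=|V/_{\le_G}|$ and $m=|E/_{\le_G}|$. Let $H$ be the quotient graph together with the images of the $\#$-loops, and let $M$ be its number of edges. All $\#$-loops have the same image, by Lemma~\ref{lem:max}(3), and every class has an incoming edge in $H$. Therefore
\begin{equation}\label{eq:sizes}
n\le M\le m+1.
\end{equation}

By Lemma~\ref{lem:signs}(3), equivalent nodes have the same sign, so we may set $f_\alpha([v])=f_\alpha(v)$. We give signs to the edges of $H$ by the formula in Definition~\ref{def:signs}. Each edge of $G$ then has the same sign as its image.

\begin{lemma}\label{lem:quotient}
For signs with respect to a nonempty string:
\begin{enumerate}
\item the sign of a class $X$ is $\pick(S)$, where $S$ is the set of signs of the edges of $H$ entering $X$;
\item if $X<Y$, then the sign of any edge entering $X$ is at most the sign of any edge entering $Y$.
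\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $S$ is the union, over $v\in X$, of the sets of signs in $\In(v)$. On each of these sets $\pick$ returns the sign of $X$, so it does on their union.

(2) The two edges are images of some $e\in\In(u)$ and $g\in\In(v)$ with $u\in X$ and $v\in Y$. Then $u\le_G v$ and $u\ne v$, so $e\sqsubseteq g$ and Lemma~\ref{lem:signs}(2) applies. \qed
\end{proof}

The next lemma is the only place where we use the ``if'' direction of Lemma~\ref{lem:max}(2).

\begin{lemma}\label{lem:three}
For each class $X$, letter $a$ and chain $C$ of classes, at most three edges of $H$ with label $a$ go from $X$ into $C$.
\end{lemma}

\begin{proof}
Suppose that there are four, with heads $Y_1<Y_2<Y_3<Y_4$. Let $e_1$ and $e_4$ be edges of $G$ with images $(X,Y_1,a)$ and $(X,Y_4,a)$. They have equal labels and equivalent tails, so $e_4\sqsubseteq e_1$. Choose $v_2\in Y_2$ and $v_3\in Y_3$. For all $e_3\in\In(v_3)$ and $e_2\in\In(v_2)$ we have
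\[
e_3\sqsubseteq e_4\sqsubseteq e_1\sqsubseteq e_2 .
\]
Lemma~\ref{lem:max}(2) gives $v_3\le_G v_2$, contradicting $Y_2<Y_3$. \qed
\end{proof}

\section{Indexing for pattern matching}

We first recall the Elias--Fano encoding \cite{Elias,Fano} in the form we need.

\begin{lemma}\label{lem:list}
Let $\ell\ge0$ be an integer, and let $z_1\le\dots\le z_M$ be integers in $[0,n2^\ell]$, with no value repeated more than three times. They can be stored in $M(\ell+1)+n+o(M+n)$ bits, in $O(M+n)$ time, so that for any $z\in[0,n2^\ell]$ the number of indices $k$ with $z_k\le z$ can be found in $O(\ell+1)$ time.
\end{lemma}

\begin{proof}
Store the values $z_k\bmod 2^\ell$ in an array of $M\ell$ bits. Say that $z_k$ lies in \emph{bucket} $\lfloor z_k/2^\ell\rfloor$. For $t=0,\dots,n$, write a one for each entry in bucket $t$, followed by a zero. This gives a vector of $M+n+1$ bits, which we store with rank and select. Exactly $\mathrm{select}_0(t)-t$ entries lie in buckets smaller than $t$, so two select queries delimit the bucket $\lfloor z/2^\ell\rfloor$ in the array. It has at most $3\cdot2^\ell$ entries, and a binary search for $z\bmod 2^\ell$ among them completes the count. \qed
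\end{proof}

Let $q$ be the width of $\le_G$, and partition the classes into chains $C_0,\dots,C_{q-1}$. If $G$ has sources, let $C_0$ be the chain containing their class. Number the classes from $1$ to $n$, chain by chain and increasingly within each chain. Thus $C_j=(b_j,b_{j+1}]$, where $0=b_0<b_1<\dots<b_q=n$. From now on we identify classes with their numbers.

\paragraph*{\textbf{The index}} Besides the integers $n,M,q,\sigma$, we store two objects.

\begin{enumerate}
\item \emph{The sorted list of keys.} An edge $(u,v,a)$ of $H$ with $a\in\Sigma$ and $v\in C_j$ has key $(j\sigma+a)n+u$. The $\#$-loop, if present, has key $0$. The keys lie in $[0,q\sigma n]$, and by Lemma~\ref{lem:three} none occurs more than three times. We store them by Lemma~\ref{lem:list} with $\ell=\lceil\log(q\sigma)\rceil$. For $0\le j<q$, $a\in\Sigma$ and $0\le t\le n$, we can then compute
\[
N(j,a,t)=\text{the number of keys that are at most }(j\sigma+a)n+t
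\]
in $O(\log(q\sigma))$ time. Keys order the edges by chain of the head, then by label, then by tail. So $N(j,a,t)$ counts the edges entering $C_0\cup\dots\cup C_{j-1}$, the edges entering $C_j$ with label smaller than $a$, and the edges entering $C_j$ with label $a$ and tail at most $t$.

\item \emph{The bit vector of in-degrees.} List the edges of $H$ by increasing head, and let $h(k)$ be the head of the $k$-th edge, with $h(M+1)=n+1$. The function $h$ does not depend on how ties are broken. We store $M+1$ bits, with ones at the first edge of each head and at position $M+1$. Every class has an incoming edge, so $h(k)=\mathrm{rank}_1(k)$, which takes constant time.
\end{enumerate}

The chain boundaries need not be stored. For $0<j<q$, exactly $N(j,0,0)$ edges enter the chains before $C_j$, so
\begin{equation}\label{eq:boundaries}
b_j=h(N(j,0,0)).
\end{equation}

\paragraph*{\textbf{The search}} By Lemma~\ref{lem:signs}(3), for every string $\alpha$ and every $j$ there are unique integers $b_j\le l_j\le r_j\le b_{j+1}$ such that
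\[
f_\alpha=-1\text{ on }(b_j,l_j],\qquad f_\alpha=0\text{ on }(l_j,r_j],\qquad f_\alpha=1\text{ on }(r_j,b_{j+1}].
\]
We call these $2q$ integers the \emph{cuts} of $\alpha$.

\begin{lemma}\label{lem:step}
Let $l_i,r_i$, for $0\le i<q$, be the cuts of $\alpha$, and let $a\in\Sigma$. Fix $j$ and set
\[
x=N(j,a,0)+\sum_{i=0}^{q-1}\bigl(N(j,a,l_i)-N(j,a,b_i)\bigr),\qquad
y=x+\sum_{i=0}^{q-1}\bigl(N(j,a,r_i)-N(j,a,l_i)\bigr).
\]
Then the cuts of $\alpha a$ in $C_j$ are
\[
l'_j=h(x+1)-1,\qquad r'_j=\begin{cases}h(y)&\text{if }y>x,\\ l'_j&\text{if }y=x.\end{cases}
\]
\end{lemma}

\begin{proof}
All signs below refer to $\alpha a$. An edge has sign $-1$ exactly when its label is smaller than $a$, or its label is $a$ and its tail lies in some $(b_i,l_i]$. It has sign $0$ exactly when its label is $a$ and its tail lies in some $(l_i,r_i]$. Hence $x$ counts the edges entering earlier chains together with the edges of sign $-1$ entering $C_j$, and $y-x$ counts the edges of sign $0$ entering $C_j$.

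List the edges of $H$ by increasing head, breaking ties by increasing sign. The edges entering $C_j$ are consecutive, and by Lemma~\ref{lem:quotient}(2) their signs are nondecreasing. So among them, those at positions up to $x$ have sign $-1$, those at positions in $(x,y]$ have sign $0$, and the rest have sign $1$. Also, $b_j<h(x+1)\le b_{j+1}+1$.

Now apply Lemma~\ref{lem:quotient}(1) to a class $v\in C_j$. It has sign $-1$ exactly when all its incoming edges are at positions up to $x$, that is, when $v<h(x+1)$. This gives $l'_j$. It has sign $0$ exactly when it is the head of an edge at a position in $(x,y]$. If $y=x$ there is no such class, and otherwise the last one is $h(y)$. This gives $r'_j$. \qed
\end{proof}

We can now prove the main theorem of \cite{Cot}.

\begin{theorem}\label{thm:main}
For every graph $G=(V,E)$, with $q$ the width of $\le_G$, one can build in $O(|E|^2+|V/_{\le_G}|^{5/2})$ time a data structure of
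\[
|E/_{\le_G}|\,(\lceil\log|\Sigma|\rceil+\lceil\log q\rceil+2)\,(1+o(1))+|V/_{\le_G}|\,(1+o(1))
\]
bits that decides whether a pattern $P\in\Sigma^*$ occurs in $G$ in $O(|P|\cdot q^2\cdot\log(q|\Sigma|))$ time.
\end{theorem}

\begin{proof}
We use the index described above.

\emph{Queries.} The empty pattern always occurs. For any other $P$, recover the boundaries $b_j$ by \eqref{eq:boundaries} and start from the cuts of $\epsilon$, which are $l_j=b_j$ and $r_j=b_{j+1}$. For each letter of $P$, apply Lemma~\ref{lem:step} to all $q$ chains. This takes $O(q^2)$ evaluations of $N$ and $h$, hence $O(q^2\log(q\sigma))$ time per letter. By Lemma~\ref{lem:signs}(1), $P$ occurs in $G$ if and only if its cuts satisfy $l_j<r_j$ for some $j$.

\emph{Space.} The list takes $M(\ell+1)+n+o(M+n)$ bits, the bit vector takes $M+o(M)$ bits, and the four integers take $O(\log(M\sigma))$ bits. By \eqref{eq:sizes} and $q\le n$, the total is
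\[
m(\lceil\log(q\sigma)\rceil+2)+n+o(m)+O(\log\sigma).
\]
This is within the stated bound, since $\lceil\log(q\sigma)\rceil\le\lceil\log\sigma\rceil+\lceil\log q\rceil$ and $\log\sigma\le\frac1m\cdot m\lceil\log\sigma\rceil$.

\emph{Construction.} If $G$ has isolated nodes, discard all but one of them. This changes neither $H$ nor $q$: isolated nodes are equivalent sources, and they do not appear in condition \eqref{eq:colex} for any pair of other nodes. Now $|V|\le2|E|+1$, so Lemma~\ref{lem:max} gives $\le_G$, its classes and their order in $O(|E|^2)$ time. Sorting the images of the edges and removing duplicates gives $H$. A minimum chain partition of the classes has $q$ chains and is found in $O(n^{5/2})$ time. Finally, sorting the chains and the keys and building the two objects takes $O(M\log M)$ time. \qed
\end{proof}

\begin{remark}
A query uses $O(q)$ words of working memory. As in \cite{Cot}, it also locates the occurrences: by Lemma~\ref{lem:signs}(1), the nodes of $G$ where an occurrence of $P$ ends are exactly the members of the classes in $\bigcup_j(l_j,r_j]$.
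\end{remark}

\section{Conclusions and future work}

The indexing theorem of \cite{Cot} follows from the monotonicity of a three-valued function and from counting in a sorted list. We have not revisited the applications to automata in \cite{Cot}, such as the bound on the powerset construction.

Two questions remain. Lemma~\ref{lem:step} examines every pair of chains, and it is natural to ask whether the factor $q^2$ can be lowered in the same space. Moreover, the construction writes down all of $\le_G$, although the index keeps only a chain partition. A near-linear construction of an index of small width is an open problem highlighted in \cite{BCKPT}.

\end{document}
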